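\documentclass{amsart}

\usepackage[a4paper,hmargin=2.9cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathbb{M}(\kappa)}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mnh}{|N_h|}
\newcommand{\nuh}{\nu_h}
\newcommand{\D}{\mathcal{D}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rigidity for stable CMC surfaces]
{A short proof of rigidity for complete stable CMC surfaces \\ without singular points in sub-Riemannian $3$-space forms}
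\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rosales proved that a complete orientable $C^2$ surface without singular points in the sub-Riemannian space form of Webster curvature $\kappa$ can be stable under a volume constraint only if its mean curvature satisfies $H^2+\kappa\leq 0$, and that equality forces the surface to be vertical. We give a short self-contained proof. We read the second variation off the structure equations, complete a square, and obtain test functions by averaging along the characteristic flow. Neither Jacobi fields nor any description of the characteristic curves is needed, and the argument extends to Sasakian $3$-manifolds of variable curvature.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A surface of constant mean curvature (CMC) is \emph{stable under a volume constraint} when no compactly supported deformation that preserves volume can lower its area to second order. In the Riemannian space forms this condition is very rigid. The compact examples are geodesic spheres \cite{bdc}, \cite{bdce}, and the complete non-compact ones in $\rr^3$ are planes \cite{silveira}, \cite{lopez-ros}.

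The corresponding models in contact sub-Riemannian geometry are the spaces $\e$ of constant Webster scalar curvature $\kappa$: the Heisenberg group $\mathbb{M}(0)$, the $3$-sphere $\mathbb{M}(1)$, and the universal cover $\mathbb{M}(-1)$ of $\mathrm{SL}(2,\rr)$. A point of a surface is \emph{singular} if the tangent plane there is the contact plane. Hurtado, Ritor\'e and Rosales \cite{hrr}, and Danielli, Garofalo, Nhieu and Pauls \cite{dgnp} in the embedded case, showed that complete stable minimal $C^2$ surfaces without singular points in $\mathbb{M}(0)$ are vertical planes. Rosales \cite[Thm.~6.7]{rosales} then treated the three spaces together, assuming stability only under a volume constraint. His result, which we reprove as Theorem~\ref{th:main}, is the following.
\begin{quotation}
\emph{If a complete orientable $C^2$ surface immersed in $\e$ has no singular points and is stable under a volume constraint, then its mean curvature satisfies $H^2+\kappa\leq 0$. In case of equality the surface is vertical.}
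\end{quotation}

The proof in \cite{rosales} starts with a long computation of the second variation along the Riemannian normal. It then shows that the characteristic curves are Carnot--Carath\'eodory geodesics, derives and solves a third order equation for their Jacobi fields, and finds the sign of the potential of the index form from the explicit solutions. Finally it builds test functions in coordinates along complete characteristic curves, distinguishing closed curves from injective ones. Galli \cite{galli} simplified the variation formulas and extended this scheme to minimal surfaces in certain pseudo-Hermitian manifolds. He keeps the Jacobi fields, a curvature term constant along the characteristic curves, and the distinction between closed and non-closed curves. For minimal surfaces in $\mathbb{M}(0)$ without a volume constraint the regularity hypothesis has since been weakened, see \cite{galli-ritore} for $C^1$ surfaces and \cite{nsc}, \cite{nscv} for Lipschitz and Sobolev intrinsic graphs.

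Our proof omits the analysis of the characteristic curves altogether. Let $Z$ be the characteristic field, $2\alpha$ its divergence for the sub-Riemannian area element $da$, and $\D u:=Z(u)+\alpha u$. The surface is vertical exactly when $\alpha=0$. A Taylor expansion and the completion of a square show that the second variation satisfies
\[
Q(u)\leq\int_\Sg\big\{10\,(\D u)^2-\big(2\alpha^2+4(H^2+\kappa)\big)\,u^2\big\}\,da.
\]
Here the sign of the potential is evident when $H^2+\kappa\geq 0$. It remains to find mean zero functions for which $\D u$ is small. We get them by averaging two bump functions along the flow of $Z$, and this works equally well for closed, proper and dense orbits.

Several ingredients have earlier sources. The second variation formula is known \cite{chmy}, \cite{hrr}, \cite{rosales}, \cite{galli}, and we only give a quick derivation valid for $C^2$ surfaces. The adapted coframe and the function $\alpha$ are those of Cheng, Hwang, Malchiodi and Yang \cite{chmy}. The correction of the volume is due to Barbosa and do Carmo \cite{bdc}. Test functions weighted by a power of the Jacobian of the characteristic flow appear in \cite{hrr} and \cite{rosales}. The operator $\D$ generates the Koopman group of that flow (cf.~\cite{koopman}), and averaging such a group against a tent function is a classical device of ergodic theory. What we have not found in the literature is the use of the inequality above, together with this averaging, in place of the Jacobi field analysis.

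Section~\ref{sec:prelim} fixes the notation. The stability inequality is derived in Section~\ref{sec:2ndvar}, and the theorem is proved in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

We follow the definitions of \cite{rosales}, except that exterior products and derivatives carry no factor $1/2$.

\subsection{The model spaces}
For $\kappa=-1,0,1$, the manifold $M=\e$ has a global frame $\{X,Y,T\}$ with
\begin{equation}
\label{eq:brackets}
[X,Y]=-2T,\qquad [X,T]=2\kappa\,Y,\qquad [Y,T]=-2\kappa\,X.
\end{equation}
This is all that the proof of the theorem uses about $M$. The fields $X,Y$ span the horizontal distribution and $T$ is the Reeb field. Let $\escpr{\cdot\,,\cdot}$ be the Riemannian metric making the frame orthonormal, $\nabla$ its connection and $dM$ its volume form. Put $J(X)=Y$, $J(Y)=-X$ and $J(T)=0$. By Koszul's formula, $\nabla_UT=J(U)$ for every $U$, and $\escpr{\nabla_UX,Y}=0$ for horizontal $U$.

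Let $\{\omega_1,\omega_2,\eta\}$ be the dual coframe. Then \eqref{eq:brackets} reads $d\omega_1=2\kappa\,\omega_2\wedge\eta$, $d\omega_2=-2\kappa\,\omega_1\wedge\eta$ and $d\eta=2\,\omega_1\wedge\omega_2$. On $P:=M\times(\rr/2\pi\mathbb{Z})$, with angle coordinate $\theta$, we set
\[
n:=\cos\theta\,\omega_1+\sin\theta\,\omega_2,\qquad
z:=-\sin\theta\,\omega_1+\cos\theta\,\omega_2,\qquad
\sigma:=d\theta-2\kappa\,\eta.
\]
Thus $dM=n\wedge z\wedge\eta$, and differentiation gives the \emph{structure equations}
\begin{equation}
\label{eq:structure}
dn=\sigma\wedge z,\qquad dz=n\wedge\sigma,\qquad d\eta=2\,n\wedge z,\qquad d\sigma=-4\kappa\,n\wedge z.
\end{equation}

\subsection{Surfaces with empty singular set}
Let $\Sg$ be an oriented $C^1$ surface without boundary immersed in $M$. Denote by $N$ its unit normal, by $N_h$ the horizontal part of $N$, and by $d\Sg$ the Riemannian area element. The \emph{area} of $\Sg$ is $\int_\Sg\mnh\,d\Sg$ and its \emph{singular set} is $\{N_h=0\}$. The surface is \emph{vertical} if $\escpr{N,T}=0$ everywhere, and \emph{complete} if its induced Riemannian metric is complete. For any value of $\theta$, the forms $z\wedge\eta$ and $\eta\wedge n$ compute the two horizontal components of a cross product. Hence
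\begin{equation}
\label{eq:density}
\mnh\,|d\Sg(v,w)|=\big\{(z\wedge\eta)(v,w)^2+(n\wedge\eta)(v,w)^2\big\}^{1/2},\qquad v,w\in T_p\Sg.
\end{equation}

From now on $\Sg$ is of class $C^2$ and has empty singular set. We define
\[
\nuh:=\frac{N_h}{\mnh},\qquad Z:=J(\nuh),\qquad \alpha:=\frac{\escpr{N,T}}{\mnh},\qquad E:=T-\alpha\,\nuh.
\]
All of these are $C^1$. The \emph{characteristic field} $Z$ has unit length, and $\{Z,E\}$ is an orthogonal tangent frame, which we take as positive. Writing $\nuh=\cos\theta\,X+\sin\theta\,Y$ we obtain a $C^1$ lift $\iota:\Sg\to P$. The \emph{mean curvature} is the continuous function given by $-2H=\divv_\Sg\nuh$. As $\escpr{\nabla_E\nuh,E}=\escpr{\nabla_E\nuh,T}=-\escpr{\nuh,J(E)}=0$, we have $-2H=\escpr{\nabla_Z\nuh,Z}=Z(\theta)$.

We pull back $n,z,\eta,\sigma$ to $\Sg$ by $\iota$ without changing their names. Then $\{z,\eta\}$ is the coframe dual to $\{Z,E\}$, and
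\begin{equation}
\label{eq:onsigma}
n=-\alpha\,\eta,\qquad \sigma=-2H\,z+b\,\eta\qquad\text{on }\Sg,
\end{equation}
where $b:=\sigma(E)$ is continuous. By \eqref{eq:density}, the area element $da:=\mnh\,d\Sg$ equals $z\wedge\eta$. Let $C^1_0(\Sg)$ denote the $C^1$ functions with compact support. For $f\in C^1_0(\Sg)$ the forms $f\eta$ and $fn$ are $C^1$. By \eqref{eq:structure} and \eqref{eq:onsigma}, their differentials are $(Z(f)+2\alpha f)\,da$ and $-(\alpha Z(f)+bf)\,da$. Stokes' theorem yields
\begin{equation}
\label{eq:stokes}
\int_\Sg\big(Z(f)+2\alpha f\big)\,da=0,\qquad \int_\Sg bf\,da=-\int_\Sg\alpha\,Z(f)\,da.
\end{equation}

\subsection{Stable surfaces}
A \emph{variation} of $\Sg$ is a $C^1$ map $\varphi:(-t_0,t_0)\times\Sg\to M$ such that the maps $\varphi_t=\varphi(t,\cdot)$ are immersions, $\varphi_0$ is the given one, and $\varphi_t=\varphi_0$ outside a fixed compact set $C$. Let $A(t)$ be the area of $\varphi_t|_C$ and $V(t):=\int_{[0,t]\times C}\varphi^*(dM)$ the signed volume swept out. The variation is \emph{volume preserving} if $V(t)=0$ for small $t$. The surface is \emph{stable under a volume constraint} if $A'(0)=0$ and $A''(0)\geq 0$ for all such variations. We will only use variations for which $A(t)$ is $C^\infty$.

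\section{Second variation of the area. The stability inequality}
\label{sec:2ndvar}

In this section we deform $\Sg$ in the direction of $\nuh$. The structure equations then give the area and the volume to second order.

\begin{proposition}
\label{prop:stability}
Let $\Sg$ be an orientable $C^2$ surface with empty singular set immersed in $\e$. If $\Sg$ is stable under a volume constraint, then $H$ is constant and
\begin{equation}
\label{eq:Q}
Q(u):=\int_\Sg\big\{Z(u)^2+8\alpha\,u\,Z(u)+4\alpha^2u^2-4(H^2+\kappa)\,u^2\big\}\,da\geq 0
\end{equation}
for every $u\in C^1_0(\Sg)$ with $\int_\Sg u\,da=0$.
\end{proposition}

\begin{proof}
Let $\Psi_r$ be the flow of the smooth vector field $G:=\cos\theta\,X+\sin\theta\,Y$ on $P$. We have $n(G)=1$ and $z(G)=\eta(G)=\sigma(G)=0$. By Cartan's formula and \eqref{eq:structure}, the Lie derivatives along $G$ are
\[
L_Gn=0,\qquad L_Gz=\sigma,\qquad L_G\eta=2z,\qquad L_G\sigma=-4\kappa\,z.
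\]
So the pull-backs of $n,z,\eta$ to $\Sg$ by $\Psi_r\circ\iota$ are
\begin{equation}
\label{eq:taylor}
n_r=n,\qquad z_r=z+r\sigma-2\kappa r^2z+O(r^3),\qquad \eta_r=\eta+2rz+r^2\sigma+O(r^3).
\end{equation}
Since $\Psi$ is smooth and $\iota$ is $C^1$, these forms and all their $r$-derivatives are continuous in $(p,r)$. In particular, the remainders are uniform on compact subsets of $\Sg$. From \eqref{eq:onsigma} we get
\begin{align*}
j(p,r):=(z_r\wedge\eta_r)(Z,E)&=(1-2Hr-2\kappa r^2)(1+br^2)-(br)(2r)+O(r^3)\\
&=1-2Hr-(b+2\kappa)\,r^2+O(r^3).
\end{align*}

Take $u$ as in the statement and $v\in C^1_0(\Sg)$ with $\int_\Sg v\,da=1$. The function
\[
W(t,y):=\int_\Sg\int_0^{tu(p)+yv(p)}j(p,r)\,dr\,da
\]
is smooth near the origin, where $W=\partial_tW=0$ and $\partial_yW=1$. The implicit function theorem gives a smooth function $y(t)=O(t^2)$ with $W(t,y(t))=0$. Put
\[
w=w_t:=tu+y(t)\,v,\qquad \Phi_t(p):=\Psi_{w_t(p)}(\iota(p)),
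\]
and let $\varphi_t$ be the projection of $\Phi_t$ to $M$. At each point, $d\Phi_t=d(\Psi_r\circ\iota)+dw\otimes G$ with $r=w(p)$. Hence $\Phi_t$ pulls back $n,z,\eta$ to $n+dw$, $z_w$, $\eta_w$. For small $t$ we have $j(p,w(p))>0$, so $\varphi_t$ is an immersion. Thus $\varphi$ is a variation supported in $C:=\supp u\cup\supp v$. As $\partial_t\Phi_t=(\partial_tw)\,G$, we have $\varphi^*(dM)=(\partial_tw)\,j(p,w)\,dt\wedge da$. Therefore $V(t)=W(t,y(t))=0$, and the variation preserves volume. Expanding $j$ in this equality, we find
\begin{equation}
\label{eq:volume}
\int_\Sg w\,da=t^2\int_\Sg Hu^2\,da+O(t^3).
\end{equation}

To compute the area, note that \eqref{eq:onsigma} and \eqref{eq:taylor} give
\[
m:=\big((n+dw)\wedge\eta_w\big)(Z,E)=Z(w)\,\eta_w(E)-(E(w)-\alpha)\,\eta_w(Z)=t\,\big(Z(u)+2\alpha u\big)+O(t^2).
\]
By \eqref{eq:density} we have $A(t)=\int_C(j(p,w)^2+m^2)^{1/2}\,da$. This is smooth for small $t$, and
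\begin{equation}
\label{eq:area}
A(t)=A(0)-2\int_\Sg Hw\,da+\frac{t^2}{2}\int_\Sg\big\{(Z(u)+2\alpha u)^2-(2b+4\kappa)\,u^2\big\}\,da+O(t^3).
\end{equation}
The condition $A'(0)=0$ says that $\int_\Sg Hu\,da=0$. Since $u$ is an arbitrary mean zero function, $H$ is constant. We may now insert \eqref{eq:volume} in \eqref{eq:area} to obtain
\[
0\leq A''(0)=\int_\Sg\big\{(Z(u)+2\alpha u)^2-2b\,u^2-4(H^2+\kappa)\,u^2\big\}\,da.
\]
Finally, $-2\int_\Sg bu^2\,da=4\int_\Sg\alpha\,u\,Z(u)\,da$ by \eqref{eq:stokes}, so that $A''(0)=Q(u)$.
\end{proof}

\begin{remark}
One more integration by parts gives $Q(u)=\int_\Sg\{Z(u)^2-4(Z(\alpha)+\alpha^2+H^2+\kappa)\,u^2\}\,da$. This is the index form of \cite{rosales} evaluated at $u\mnh$. Jacobi fields are used there to find the sign of this potential. We avoid that question by keeping the expression \eqref{eq:Q}, in which $\alpha$ is not differentiated.
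\end{remark}

\section{Classification of complete stable surfaces without singular points}
\label{sec:main}

For a $C^1$ function $f$ on $\Sg$ we write
\[
\D f:=Z(f)+\alpha f.
\]
The first identity in \eqref{eq:stokes}, applied to a product, shows that $\D$ is skew-symmetric:
\begin{equation}
\label{eq:skew}
\int_\Sg g\,\D f\,da=-\int_\Sg f\,\D g\,da,\qquad f,g\in C^1_0(\Sg).
\end{equation}
The next lemma supplies the test functions. It is the only step in the proof of the theorem that uses completeness.

\begin{lemma}
\label{lem:test}
Let $\Sg$ be a complete orientable $C^2$ surface with empty singular set immersed in $\e$. Given a non-empty open set $\Om\subseteq\Sg$ and $\eps>0$, there is $u\in C^1_0(\Sg)$, not identically zero on $\Om$, such that
\[
\int_\Sg u\,da=0\qquad\text{and}\qquad\int_\Sg(\D u)^2\,da\leq\eps\int_\Om u^2\,da.
\]
\end{lemma}

\begin{proof}
As $Z$ is a $C^1$ unit vector field on a complete surface, it has a $C^1$ flow $\phi_s$ defined for all $s\in\rr$. Choose $\delta>0$ and a non-empty open set $\Om'$ with $\phi_s(\Om')\subseteq\Om$ for $|s|\leq\delta$. Fix a smooth function $\mu\geq 0$ on $\rr$, supported in $[-\delta,\delta]$ and with integral $1$. Let $\chi$ be the convolution of $\mu$ with the tent function $\max\{R-|s|,0\}$. Then $\chi$ is smooth, non-negative and supported in $[-L,L]$, where $L:=R+\delta$. Moreover, $\chi''(s)=\mu(s-R)+\mu(s+R)-2\mu(s)$, and $\chi\geq R-2\delta$ on $[-\delta,\delta]$. We fix $R$ so large that $\chi(0)>0$ and
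\begin{equation}
\label{eq:chi}
-\chi''\leq 2\mu\leq\eps\chi\quad\text{on }\rr.
\end{equation}

Let $\rho\in C^1_0(\Om')$ be non-negative and not identically zero. Define
\[
\rho_s(p):=\rho(\phi_s(p))\,\exp\Big(\int_0^s\alpha(\phi_\tau(p))\,d\tau\Big),\qquad
f:=\int_\rr\chi(s)\,\rho_s\,ds.
\]
The function $\rho_s(p)$ is non-negative and $C^1$ in $(s,p)$. So $f$ is a non-negative $C^1$ function, positive where $\rho$ is, and supported in the compact set $\phi_{[-L,L]}(\supp\rho)$. The factor $\rho\circ\phi_s$ has the same derivative along $Z$ as in $s$. The integral in the exponent has derivative $\alpha\circ\phi_s-\alpha$ along $Z$, and derivative $\alpha\circ\phi_s$ in $s$. Hence $\D\rho_s=\partial_s\rho_s$. Integrating by parts in $s$ we get $\D f=-\int_\rr\chi'\rho_s\,ds$, which lies in $C^1_0(\Sg)$. Doing so again and using \eqref{eq:chi},
\[
-\D(\D f)=-\int_\rr\chi''\rho_s\,ds\leq 2\int_\rr\mu\,\rho_s\,ds\leq\eps f.
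\]
The function $\int_\rr\mu\,\rho_s\,ds$ vanishes outside $\Om$, by the choice of $\Om'$ and $\delta$. Thus \eqref{eq:skew} gives
\begin{equation}
\label{eq:small}
\int_\Sg(\D f)^2\,da=-\int_\Sg f\,\D(\D f)\,da\leq\eps\int_\Om f^2\,da.
\end{equation}

It remains to achieve mean zero. Take $p_1\in\Om'$. The $C^1$ curve $\phi_{[-2L,2L]}(p_1)$ has measure zero, so there is a point $p_2\in\Om'$ outside it. Then the compact sets $\phi_{[-L,L]}(p_1)$ and $\phi_{[-L,L]}(p_2)$ are disjoint. Note that $L$ does not depend on $\rho$. Taking $\rho$ supported close enough to $p_1$, and then to $p_2$, we therefore obtain functions $f_1,f_2$ as above with disjoint supports. Both satisfy \eqref{eq:small}, and so does any linear combination of them. The function $u:=(\int_\Sg f_2\,da)\,f_1-(\int_\Sg f_1\,da)\,f_2$ has the required properties.
\end{proof}

The theorem of Rosales now follows by completing a square.

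\begin{theorem}
\label{th:main}
Let $\Sg$ be a complete orientable $C^2$ surface with empty singular set immersed in $\e$, and suppose that it is stable under a volume constraint. Then its mean curvature $H$ is a constant with $H^2+\kappa\leq 0$. If $H^2+\kappa=0$, then $\Sg$ is vertical.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:stability}, $H$ is constant. Assume that $H^2+\kappa\geq 0$, and set
\[
q:=2\alpha^2+4(H^2+\kappa)\geq 0.
\]
Both conclusions follow if we prove that $q$ vanishes identically. If it does not, then the open set $\Om:=\{q>10\,\eps\}$ is non-empty for some $\eps>0$. Let $u$ be the mean zero function given by Lemma~\ref{lem:test}. From the identity
\[
Z(u)^2+8\alpha\,u\,Z(u)+4\alpha^2u^2=10\,(\D u)^2-2\alpha^2u^2-\big(3Z(u)+2\alpha u\big)^2
\]
we deduce
\[
Q(u)\leq\int_\Sg\big\{10\,(\D u)^2-q\,u^2\big\}\,da\leq\int_\Om(10\,\eps-q)\,u^2\,da<0.
\]
This contradicts Proposition~\ref{prop:stability}.
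\end{proof}

We also recover the classification in \cite[Cor.~6.9]{rosales}. Recall that the integral curves of $T$ are the fibers of a Riemannian submersion $\pi$ from $\e$ onto the complete simply connected surface of curvature $4\kappa$. A \emph{vertical plane} in $\mathbb{M}(0)$ is the preimage of a line, and a \emph{horocylinder} in $\mathbb{M}(-1)$ is the preimage of a horocycle.

\begin{corollary}
Let $\Sg$ be a connected surface satisfying the hypotheses of Theorem~\ref{th:main}. Then $\kappa\neq 1$, and
\begin{itemize}
\item[(i)] for $\kappa=0$, the surface is a vertical plane;
\item[(ii)] for $\kappa=-1$ we have $H^2\leq 1$, with equality only if the surface is a horocylinder.
\end{itemize}
\end{corollary}

\begin{proof}
We only have to identify $\Sg$ when $H^2+\kappa=0$. In that case $\alpha=0$, so $E=T$ and $n=0$ on $\Sg$. By \eqref{eq:structure} the forms $z$ and $\eta$ are closed on $\Sg$, and hence the complete fields $Z$ and $T$ commute. It follows that $\Sg$ is swept out by the fibers through a single complete integral curve $\gamma$ of $Z$. As $\escpr{\nabla_ZZ,\nuh}=2H$, the curve $\pi\circ\gamma$ has geodesic curvature $\pm 2H$. It is a line if $\kappa=0$ and a horocycle if $\kappa=-1$.
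\end{proof}

\begin{remark}
1. The curvature need not be constant. Let $M$ be any Sasakian sub-Riemannian $3$-manifold, with Webster scalar curvature $K$ normalized as in \cite{rosales}, and let $P$ be its bundle of unit horizontal vectors. Locally, the quotient of $M$ by the Reeb flow is a Riemannian surface of Gauss curvature $4K$. Let $n,z,\sigma$ be the pull-backs to $P$ of the two tautological forms and the connection form of its unit tangent bundle. They do not depend on the local quotient. Cartan's equations for that surface, together with $d\eta=2\,n\wedge z$, are \eqref{eq:structure} with $K$ in place of $\kappa$. Define $G$ by $n(G)=1$ and $z(G)=\eta(G)=\sigma(G)=0$. Then \eqref{eq:taylor} holds with $K$ in place of $\kappa$, and the rest of the proof is unchanged. We conclude that \emph{if a complete orientable $C^2$ surface $\Sg$ with empty singular set in $M$ is stable under a volume constraint and $H^2+K\geq 0$ on $\Sg$, then $\Sg$ is vertical and $H^2+K=0$ on $\Sg$.}

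2. Verticality cannot be expected when $H^2+\kappa<0$. For each $H\in[0,1)$, Hurtado and Rosales \cite{hr} constructed complete stable non-vertical surfaces in $\mathbb{M}(-1)$ with mean curvature $H$ and no singular points.
\end{remark}

\end{document}
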